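\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\e}{\varepsilon}
\begin{document}
\title{Noise-induced entrainment plateaus and Hill's equation in globally coupled excitable oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Stochastic synchronization is proved for globally coupled phase oscillators near the threshold of excitability. The nonlinear diffusion equation is reduced exactly to one differential equation for the phase of the order parameter. This equation is a small perturbation of the phase form of Hill's equation, with the noise strength as the spectral parameter. Every open spectral gap therefore gives a range of noise strength in which the order parameter is exactly entrained to the force. For sinusoidally forced active rotators with any positive coupling constant, all $m:1$ plateaus occur, their edges are given asymptotically by Mathieu characteristic values, and fractional plateaus are narrower by at least one order. Quasi-periodic forces and finite populations are also treated.\\
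\\
PACS: 05.40.-a, 05.45.Xt, 02.50.-r
\end{abstract}

\section{Introduction}
Noise can help a nonlinear system to follow a weak signal. Well-known examples are stochastic resonance \cite{GHJM} and the locking of a mean switching frequency \cite{SNA}. Sakaguchi \cite{S} found a collective form of this effect in the active rotator model \cite{SK}. In his simulations of the nonlinear diffusion equation, the order parameter was entrained to a periodic force only in an intermediate range of noise strength. He saw the effect for three forms of forcing, and suggested that it is common near a transition between excitable and oscillatory states. Related locking was reported for coupled FitzHugh--Nagumo elements \cite{ZKH}.

The collective oscillation of the unforced system is better understood. Moment approximations explain how noise shifts the threshold \cite{KS,TSTC}, and its response to weak perturbations has been described by a numerically computed phase reduction \cite{KNK}. Giacomin et al.\ \cite{GPPP} and Lu\c con and Poquet \cite{LP} constructed invariant manifolds and proved that noise can create periodic solutions. Their theorems concern autonomous equations in which the motion of each element is weak compared with the coupling and the noise. This is not the regime of \cite{S}.

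For a single deterministic element, Ermentrout and Kopell \cite{EK} related slow forcing near threshold to Hill's equation. The resulting Mathieu tongues and the quantization of the rotation number are studied in \cite{GKB,BKT,AGG}, and the effect of noise on one such element in \cite{A}. These works do not treat an interacting population.

In this paper, we prove the entrainment found in \cite{S} and determine where it occurs. We also prove the suggested generality for a large class of phase oscillators. The small parameter is the distance from threshold, and the element is not assumed to be slow compared with the coupling. No moment closure is made. We know of no earlier proof of this entrainment, and of no earlier formula for its range.

\section{Entrainment of the order parameter near the threshold of excitability}
We begin with one element on the circle $\T=\mathbb R/2\pi\mathbb Z$,
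\[
\dot\phi=f(\phi,t)=f_0(\phi)+g(\phi,t).
\]
Here $f_0$ is exactly at threshold, and $g$ contains both the offset from threshold and the force. The coupled system is
\begin{equation}\label{particles}
d\phi_i=\Big[f(\phi_i,t)-\frac KN\sum_{j=1}^N\sin(\phi_i-\phi_j)\Big]dt+\sqrt{2D}\,dW_i ,
\end{equation}
with independent Brownian motions $W_i$. For $N\to\infty$ the number density obeys
\begin{equation}\label{pde}
\partial_tn=-\partial_\phi\big\{[f+K\,{\rm Im}(\sigma e^{-i\phi})]\,n\big\}+D\,\partial_\phi^2n,
\qquad \sigma=Re^{i\Psi}=\int e^{i\phi}\,dn .
\end{equation}
We regard $n(t)$ as a probability measure, namely the law of the associated nonlinear diffusion process. Solutions are unique and depend continuously on the data \cite{Sz}. We use the distance $\|n-n'\|=\sup\{|\int h\,d(n-n')|:|h''|\le1\}$, which metrizes weak convergence. For $\phi\in\T$, $|\phi|$ is the distance to $0$.

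We fix $f_0$, $K>0$ and $M>0$, and make three assumptions.
\begin{itemize}
\item[(A1)] $f_0\in C^4(\T)$, $f_0(0)=0$, $f_0>0$ elsewhere, and $\beta=f_0''(0)>0$.
\item[(A2)] $f_0(\theta)-K\sin\theta$ has exactly two zeros on $\T$, both simple.
\item[(A3)] $g$ and its first three $\phi$-derivatives are continuous and bounded by $M\e^2$, and $0<D\le M\e^2$.
\end{itemize}
Assumption (A2) says that a cluster resting at $0$ offers a test element only one stable position. For $f_0=b(1-\cos\phi)$ it holds for \emph{every} $K>0$, the second zero being $2\arctan(K/b)$. For any other $f_0$ it holds at least for small $K$ (by convexity near $0$) and for large $K$ (by monotonicity near $0$ and $\pi$).

Let $\delta_0>0$ be the constant of Theorem 1, which does not depend on $\e$ or $D$. A solution is called \emph{coherent} if $R\ge1-\delta_0$ at its initial time $t_0$. It is called \emph{complete} if it is defined for all $t\in\mathbb R$ and always has $R\ge1-\delta_0$. The phase $\Psi$ is lifted continuously to $\mathbb R$.

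\begin{theorem}
There are $\delta_0,\e_0,\mu,C>0$, depending only on $f_0,K,M$, such that the following holds for $\e\le\e_0$.
\begin{itemize}
\item[(a)] For each $t$ and $\psi\in\T$, exactly one complete solution has $\Psi(t)=\psi$. It satisfies $1-R\le CD$.
\item[(b)] There is a diffeomorphism $\Theta$ of $\mathbb R$, depending only on $f_0$ and $\e$, with $\Theta(\psi+2\pi)=\Theta(\psi)+\pi$. The functions $\chi=\Theta(\Psi)$ of the complete solutions are exactly the solutions of
\begin{equation}\label{reduced}
\dot\chi=\e\big[\sin^2\chi+Q(t)\cos^2\chi+r(\chi,t)\big],\qquad
Q(t)=\frac{\beta}{2\e^2}\Big[g(0,t)+\frac{\beta D}{2K}\Big].
\end{equation}
The remainder $r$ is continuous in $(\chi,t,D)$, is $\pi$-periodic in $\chi$, and has every time period that $g$ has. It satisfies $|r|\le C\e$, and its Lipschitz constant in $\chi$ is at most $C\e\log(1/\e)$.
\item[(c)] Every coherent solution keeps $R\ge1/2$, and there is a complete solution $n^\infty$ with $\|n(t)-n^\infty(t)\|\le C_De^{-\mu(t-t_0)}$. Here $C_D$ may also depend on $D$, but not on the solution.
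\end{itemize}
\end{theorem}

Now let $g$ have period $2\pi/\omega_0$, and take $\e=\omega_0/2$ and $\tau=\e t$. Then $Q=a-V(\tau)$, where
\[
a=\frac{\beta^2D}{K\omega_0^2},\qquad V(\tau)=-\frac{2\beta}{\omega_0^2}\,g\Big(0,\frac{2\tau}{\omega_0}\Big).
\]
Without $r$, Eq.~(\ref{reduced}) is the equation for the Pr\"ufer angle, $\tan\chi=-y'/y$, of Hill's equation
\begin{equation}\label{hill}
-y''+V(\tau)y=ay,\qquad V(\tau+\pi)=V(\tau).
\end{equation}
Thus the noise strength is the spectral parameter.

Let $\alpha(a)=\lim\chi/\tau$ be the rotation number of (\ref{hill}). We use the following classical facts \cite{MW,JM}. The function $\alpha$ is continuous and nondecreasing, and vanishes below the spectrum. It equals an integer $m\ge1$ exactly on the closed $m$th gap $[a_m^-,a_m^+]$, which may be a point. It takes each positive noninteger value once. Inside a gap the monodromy matrix is hyperbolic.

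\begin{theorem}
For $\e\le\e_0$, the frequency $\bar\omega=\lim\Psi(t)/t$ exists, is the same for all coherent solutions, and is continuous in $D$. Moreover:
\begin{itemize}
\item[(a)] $\alpha(a-C\e)\le\bar\omega/\omega_0\le\alpha(a+C\e)$.
\item[(b)] If $a_m^-+C\e\le a\le a_m^+-C\e$, then $\bar\omega=m\omega_0$ exactly, and every coherent solution converges to a solution of period $2\pi/\omega_0$. If $a$ is farther than $C\e$ from $[a_m^-,a_m^+]$, then $\bar\omega\ne m\omega_0$. A plateau with noninteger $\bar\omega/\omega_0$ has length at most $2C\e$ in $a$.
\item[(c)] Fix $V$ and a compact subset of $(a_m^-,a_m^+)$. For $a$ in this set and $\e$ small enough, exactly two complete solutions have period $2\pi/\omega_0$. One is an asymptotically stable solution of (\ref{pde}), and the other is unstable.
\end{itemize}
\end{theorem}

The three forced elements of \cite{S} are
\begin{equation}\label{three}
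\dot\phi=\omega-b\sin\phi+
\begin{cases}-c\sin\omega_0t\,\sin\phi,\\ \phantom{-}c\sin\omega_0t,\\ -c\sin(\phi-\omega_0t).\end{cases}
\end{equation}
After shifting $\phi$ by $\pi/2$, we have $f_0=b(1-\cos\phi)$ and $\beta=b$. Up to a time shift, all three give
\[
V=2b(b-\omega)/\omega_0^2+2q\cos2\tau,\qquad q=bc/\omega_0^2 .
\]
Let $A_m^\pm(q)$ be the ends of the $m$th gap of Mathieu's equation $y''+(A-2q\cos2\tau)y=0$. By Ince's theorem, $A_m^-<A_m^+$ for every $m\ge1$ when $q\ne0$ \cite{MW}. Theorem 2 then gives the following result.

\begin{corollary}
Fix $b,K,M>0$. Let $\omega_0$ be small and $|\omega-b|,\,c,\,D\le M\omega_0^2$. For each model in (\ref{three}), put
\begin{equation}\label{edges}
D_m^\pm=\frac{2K(b-\omega)}{b}+\frac{K\omega_0^2}{b^2}\,A_m^\pm\Big(\frac{bc}{\omega_0^2}\Big).
\end{equation}
Then $\bar\omega=m\omega_0$ for $D_m^-+C\omega_0^3\le D\le D_m^+-C\omega_0^3$, and $\bar\omega\ne m\omega_0$ outside $[D_m^--C\omega_0^3,\,D_m^++C\omega_0^3]$. For fixed $q>0$ and $m$, the interval $[D_m^-,D_m^+]$ has length of order $\omega_0^2$. Every fractional plateau has length $O(\omega_0^3)$.
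\end{corollary}

If $\omega<b-c$, a noiseless element cannot keep firing. In this case $V>0$, so all the intervals $[D_m^-,D_m^+]$ lie at positive noise strength.

The series $A_1^\pm=1\pm q-q^2/8\mp q^3/64+O(q^4)$ allows a comparison with \cite{S}, where $b=1$, $c=0.02$ and $\omega_0=0.3$:
\begin{center}
\begin{tabular}{cccc}
$\omega$&$K$&Eq.~(\ref{edges})&reported in \cite{S}\\\hline
1.005&1&$0.059<D<0.099$&$0.058<D<0.094$\\
0.97&2&$0.259<D<0.339$&$0.245<D<0.305$
\end{tabular}
\end{center}
No parameter is fitted. The table is only an illustration, since we have not shown that $\omega_0=0.3$ lies in the range of the theorem. Equation (\ref{edges}) also describes a wedge in the $K$--$D$ plane. This accounts for the observation in \cite{S} that, at fixed noise, the coupling must take an intermediate value.

\section{Concentration of the number density}
From now on $\e$ is small. The constants $C$ and $\lambda>0$ depend only on $f_0,K,M$ and may change from line to line. Primes denote derivatives in the angle, and $\ell=\log(1/D)$.

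Put $Y=1-R$ and $\theta=\phi-\Psi$. Let $\nu_t$ be the law of $\theta$, with averages $\langle\cdot\rangle$. Then $\langle\sin\theta\rangle=0$ and $\langle1-\cos\theta\rangle=Y$. With $v=f(\Psi+\theta)-KR\sin\theta$, Eq.~(\ref{pde}) gives $\dot R+iR\dot\Psi=i\langle ve^{i\theta}\rangle-DR$. Hence, exactly,
\begin{align}
\dot Y&=\big\langle[f(\Psi+\theta)-f(\Psi)-KR\sin\theta]\sin\theta\big\rangle+DR,\label{Y}\\
\dot\Psi&=f(\Psi)+\Gamma,\qquad \Gamma=R^{-1}\langle\zeta\rangle,\label{Psi}
\end{align}
where
\[
\zeta=[f(\Psi+\theta)-f(\Psi)]\cos\theta-f'(\Psi)\sin\theta+KR\sin\theta(1-\cos\theta).
\]
Since $\zeta=f''(\Psi)(1-\cos\theta)+O(|\theta|^3)$, we have $|\Gamma|\le CY$ while $R\ge1/2$. A test element obeys
\begin{equation}\label{test}
d\theta=u\,dt+\sqrt{2D}\,dW,\qquad u=f(\Psi+\theta)-f(\Psi)-KR\sin\theta-\Gamma .
\end{equation}
Let $P_{s,t}$ be its transition operator. Although $u'$ can be positive during a firing event, the flow contracts over a fixed longer time.

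\begin{lemma}
There are $T\ge1$, $\delta\in(0,1/2)$ and an arc $I=[-\vartheta_0,\vartheta_0]$ with the following property. Suppose that on $[s,s+T]$ we have $Y\le\delta$ and the path $\sqrt{2D}\,W$ oscillates by at most $\delta$. Then the flow map $F:\theta_s\mapsto\theta_{s+T}$ satisfies
\[
F(I)\subset I,\qquad F'\le\tfrac12\ \text{on } I,\qquad (F^{-1})'\le\tfrac12\ \text{on } I^c .
\]
\end{lemma}
\begin{proof}
Consider first the limit system
\[
\dot\Psi=f_0(\Psi),\qquad \dot\theta=u_0=f_0(\Psi+\theta)-f_0(\Psi)-K\sin\theta,
\]
which fixes $\theta=0$. By (A2) there are an arc $U$ around $\Psi=0$, an arc $I_*$ around the second zero, and $\vartheta_1,\lambda_0>0$ such that for $\Psi\in U$:
\begin{itemize}
\item $u_0'\le-\lambda_0$ on $[-\vartheta_1,\vartheta_1]$, and $u_0'\ge\lambda_0$ on $I_*$;
\item on the two remaining arcs, $u_0$ points away from $I_*$ and is bounded away from zero.
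\end{itemize}
Since $\Psi$ cannot cross $0$, it is outside $U$ during at most one time interval, of bounded length. During this interval the $\theta$-flow and its inverse have derivative at most some $L\ge1$. Put $\vartheta_0=\vartheta_1/L$.

A forward orbit from $I$ stays in $[-\vartheta_1,\vartheta_1]$, so $F'\le Ce^{-\lambda_0T}$ on $I$. A backward orbit from $I^c$ keeps $|\theta|\ge\vartheta_0/L$. In each of the at most two intervals with $\Psi\in U$, it therefore enters $I_*$ within a bounded time and stays there. Hence $(F^{-1})'\le Ce^{-\lambda_0T}$ on $I^c$. Fix $T$ so that both bounds are at most $1/4$. Then $F(I)\subset[-\vartheta_0/4,\vartheta_0/4]$.

In the actual system, $\dot\Psi-f_0(\Psi)$ and the $C^1$ norm of $u-u_0$ are $O(\delta+\e^2)$. By Gronwall's inequality, $F$ and $F^{-1}$ are within $O(\delta+\e^2)$ of their limits in $C^1$, uniformly in $\Psi(s)$. Now take $\delta$ small.
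\end{proof}

For $t-s\le\ell^2$, let $\mathcal E$ be the event that $\sqrt{2D}\,W$ oscillates by at most $\delta$ on every subinterval of $[s,t]$ of length at most $T$. Then $\Prob(\mathcal E^c)\le e^{-1/(CD)}$. This is smaller than any power of $D$, even after multiplication by $e^{C\ell^2}$.

Let $J_t=\partial\theta_t/\partial\theta_s$, so that $0<J_t\le e^{C(t-s)}$. The Bismut--Elworthy--Li formula \cite{EL} states that
\[
(P_{s,s+1}H)'(x)=(2D)^{-1/2}\,\E_x\Big[H(\theta_{s+1})\int_s^{s+1}J\,dW\Big].
\]
For bounded $H$ it gives
\begin{equation}\label{BEL}
{\rm Lip}(P_{s,s+1}H)\le CD^{-1/2}\,{\rm osc}\,H .
\end{equation}

\begin{lemma}
Suppose that $Y\le\eta\le\delta$ on $[s,t]$ and $t-s\le\ell^2$.
\begin{itemize}
\item[(a)] For all $x$, $\Prob_x(\theta_t\notin I)\le CD^{-1/4}e^{-\lambda(t-s)}$.
\item[(b)] For $x\in I$, we have $J_t\le Ce^{-\lambda(t-s)}$ on $\mathcal E$, and for every $k\ge1$,
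\[
\E_x|\theta_t|^k\le C_k\big(e^{-\lambda(t-s)}|x|+\eta+\sqrt D\big)^k .
\]
\end{itemize}
\end{lemma}
\begin{proof}
(a) We may assume $t-s\ge1$. Apply Lemma 1 to blocks of length $T$ counted back from $t$. On $\mathcal E$, the set of $x$ with $\theta_t\notin I$ has length at most $C2^{-(t-s)/T}$. So $H(x)=\Prob_x(\theta_t\notin I)$ satisfies $\int H\,dx\le C2^{-(t-s)/T}$. By (\ref{BEL}), $(\max H)^2\le CD^{-1/2}\int H\,dx$.

(b) Count the blocks forward from $s$. The bound on $J_t$ follows from Lemma 1. Let $\sqrt D\,Z_j$ be the oscillation of the noise on block $j$. Since $|u(\theta)|\le C(\eta+|\theta|)$, the map of this block has $|F(0)|\le C(\eta+\sqrt D\,Z_j)$. On $\mathcal E$ it follows that
\[
|F(x)|\le\tfrac12|x|+C(\eta+\sqrt D\,Z_j)\qquad(x\in I).
\]
We iterate this bound and use Gronwall's inequality on the last incomplete block. The $Z_j$ have uniformly bounded moments, and $\mathcal E^c$ is negligible.
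\end{proof}

\begin{lemma}
There is $\delta_0>0$ such that $Y(t_0)\le\delta_0$ implies $Y\le\delta$ at all later times. Moreover, for $t\ge t_0+C\ell^2$ and every $k\ge1$,
\begin{equation}\label{settled}
\langle|\theta|^k\rangle\le C_kD^{k/2},\qquad \nu_t(I^c)\le C_kD^k .
\end{equation}
\end{lemma}
\begin{proof}
Let $t_*=A\ell$, with $A$ a large constant. Suppose that $Y\le\delta_1\le\delta$ on $[t_0,t]$. If $t\le t_0+2t_*$, then Lemma 2(b) and $\nu_{t_0}(I^c)\le CY(t_0)$ give
\[
Y(t)\le C\big(Y(t_0)+\delta_1^2+D\big).
\]
For later $t$, apply Lemma 2(a) on $[t-2t_*,t-t_*]$ and Lemma 2(b) on $[t-t_*,t]$. This gives
\[
Y(t)\le CD+C\sup_{[t-t_*,t]}Y^2 .
\]
Choose $\delta_1$ with $C\delta_1\le1/4$, and then $\delta_0<\delta_1$ with $C\delta_0\le\delta_1/8$. For small $D$, both bounds give $Y(t)\le\delta_1/2$. By continuity, $Y$ never reaches $\delta_1$.

The second bound now implies $Y(t)\le CD+\frac14\sup_{[t-t_*,t]}Y$. After $O(\ell)$ iterations we obtain $Y\le CD$. Applying Lemma 2(a) and then 2(b) on two further intervals of length $\ell^2$ gives (\ref{settled}).
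\end{proof}

We call a solution \emph{settled} on a time interval where (\ref{settled}) holds. Complete solutions are settled at all times.

\section{Reduction to an equation for the collective phase}
We next show that the shape $\nu_t$ is determined by the recent history of $\Psi$. Let
\[
\mathcal H=\{h\in C^2(\T):h'(0)=0,\ |h''|\le1\}.
\]

\begin{lemma}
There is a constant $k_0$ such that, along a settled solution, for $h\in\mathcal H$ and all $s\le t$,
\[
|(P_{s,t}h)'(x)|\le Ce^{-\lambda(t-s)}\big(|x|+\sqrt D+D^{-k_0}1_{I^c}(x)\big).
\]
\end{lemma}
\begin{proof}
We first prove a global bound for an arbitrary $C^1$ function $H$. Let $t_*=A\ell$, with $A$ large. Start two test elements at time $s+1$ and drive them with the same noise until $s+t_*$. By Lemma 2, except with probability $CD^2$, both are in $I$ halfway and they end within distance $D^2$. Hence ${\rm osc}\,P_{s+1,s+t_*}H\le CD^2\|H'\|_\infty$, and (\ref{BEL}) gives
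\[
\|(P_{s,s+t_*}H)'\|_\infty\le D\|H'\|_\infty .
\]
On a shorter interval the derivative grows by at most $e^{Ct_*}$, which is a fixed power of $1/D$. By iteration,
\[
\|(P_{s,t}h)'\|_\infty\le CD^{-k_0}e^{-(t-s)/A}.
\]
This proves the claim for $x\notin I$. With $\lambda\le1/(2A)$, it also proves it for $t-s\ge\ell^2$.

In the remaining case we use $(P_{s,t}h)'(x)=\E_x[h'(\theta_t)J_t]$, the bound $|h'(\theta)|\le|\theta|$, and Lemma 2(b) with $\eta=CD$. The event $\mathcal E^c$ contributes at most $\pi e^{C\ell^2}\Prob(\mathcal E^c)$, which is negligible.
\end{proof}

For two solutions, let $\Delta$ be the distance on $\T$ between $\Psi_1$ and $\Psi_2$, and put
\[
X=\sup_{h\in\mathcal H}\Big|\int h\,d(\nu_1-\nu_2)\Big| .
\]
Both laws give $\sin\theta$ zero mean, so we may subtract $h'(0)\sin\theta$ from any test function $h$. Hence $\|n_1-n_2\|\le C(X+\Delta)$.

\begin{lemma}
If both solutions are settled on $[t_0,\infty)$, then $|\Gamma_1-\Gamma_2|\le C(X+D\Delta)$, and
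\begin{equation}\label{slave}
X(t)\le CD^{-k_0}e^{-\lambda(t-t_0)}+CD\int_{t_0}^te^{-\lambda(t-s)}\Delta(s)\,ds .
\end{equation}
\end{lemma}
\begin{proof}
We have $1-\cos\theta\in\mathcal H$ and $\zeta/C\in\mathcal H$. The derivatives of $\zeta$ in $\Psi$ and $R$ are $O(\theta^2)$. Thus $|R_1-R_2|\le X$, and the bound on $\Gamma_1-\Gamma_2$ follows. Consequently
\[
|u_1-u_2|\le C\big[(|\theta|+D)\Delta+X\big].
\]
With $P$ the transition operator of the first solution, Duhamel's formula reads
\[
\int h\,d(\nu_2-\nu_1)(t)=\int P_{t_0,t}h\,d(\nu_2-\nu_1)(t_0)+\int_{t_0}^t\!\int(u_2-u_1)(P_{s,t}h)'\,d\nu_2(s)\,ds .
\]
Lemma 4 and (\ref{settled}) give
\[
X(t)\le CD^{-k_0}e^{-\lambda(t-t_0)}+C\int_{t_0}^te^{-\lambda(t-s)}\big(D\Delta+\sqrt D\,X\big)\,ds .
\]
Gronwall's inequality removes the last term, at the cost of replacing $\lambda$ by $\lambda-C\sqrt D$.
\end{proof}

The phase $\Psi$ moves slowly near $0$ and quickly elsewhere. We introduce a coordinate in which its speed is uniformly small. Put $\kappa=2/\beta$ and
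\[
w(\psi)=f_0(\psi)+\kappa\e^2,\qquad \rho=\Big(\frac{\kappa\e^2}{w}\Big)^{1/2},\qquad \Theta(\psi)=\gamma\e\int_0^\psi\frac{d\psi'}{w(\psi')},
\]
where $\gamma$ is fixed by $\Theta(2\pi)=\pi$. We also regard $\rho\le1$ as a function of $\chi=\Theta(\psi)$. Note that $\rho$ is comparable to $\e/(|\psi|+\e)$.

\begin{lemma}
We have $\gamma=1+O(\e)$, $|d\rho/d\chi|\le C$, and
\[
\rho^2=\cos^2\chi+O(\e),\qquad \frac{d\rho^2}{d\chi}=-\sin2\chi+O\big(\e\log(1/\e)\big).
\]
For any two points, the distance $\Delta$ on $\T$ between $\psi_1$ and $\psi_2$ satisfies
\begin{equation}\label{dist}
\Delta\le C\e\,|\chi_1-\chi_2|/(\rho_1\rho_2).
\end{equation}
\end{lemma}
\begin{proof}
For $|\psi|\le\pi$, put $x=\psi/(\kappa\e)$ and $w_0=\beta\psi^2/2+\kappa\e^2=\kappa\e^2(1+x^2)$. Then $\e\int_0^\psi d\psi'/w_0=\arctan x$, and
\[
\frac1w-\frac1{w_0}=-\frac{f_0'''(0)\psi^3}{6w_0^2}+O(1)=O\Big(\frac1{|\psi|+\e}\Big).
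\]
The odd term integrates to zero over $[-\pi,\pi]$, so $\gamma=1+O(\e)$. We also obtain
\begin{gather*}
\chi=\arctan x+O\big(\e\log(2+|x|)\big),\qquad \rho^2=\frac1{1+x^2}+O(\e),\\
\frac{d\rho^2}{d\chi}=-\frac{\kappa\e f_0'}{\gamma w}=-\frac{2x}{1+x^2}+O(\e).
\end{gather*}
These give the two expansions. In the first one the logarithm disappears because $|\sin(2\arctan x)|\le C/(1+|x|)$. Since $|f_0'|\le C\sqrt{f_0}$, we have $|d\rho/d\chi|=\sqrt\kappa\,|f_0'|/(2\gamma\sqrt w)\le C$.

For (\ref{dist}), let $\rho_1\ge\rho_2$. If $|\chi_1-\chi_2|\le\rho_1/(2C)$, then $\rho\ge\rho_1/2$ between the two points, and we integrate $d\psi/d\chi=\kappa\e/(\gamma\rho^2)$. Otherwise we use $\Delta\le|\psi_1|+|\psi_2|\le C\e/\rho_2$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
In the new coordinate, Eq.~(\ref{Psi}) becomes
\begin{equation}\label{chi}
\dot\chi=\gamma\e\big[1+(G-1)\rho^2\big],\qquad G=\frac{g(\Psi,t)+\Gamma}{\kappa\e^2}.
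\end{equation}
On a settled solution $G$ is bounded, so $|\dot\rho|\le C\e$. Since $\rho\ge\e/C$,
\begin{equation}\label{slow}
\rho(t)\le C(1+|t-s|)\,\rho(s).
\end{equation}

\emph{Step 1: comparison of two solutions.} Let both be settled on $[t_0,\infty)$. Put $d=|\chi_1-\chi_2|$ and
\[
\mathcal M(t)=d(t)+\int_{t_0}^te^{-\lambda(t-s)}d(s)\,ds .
\]
At a given time $t$, label the solutions so that $\rho_2(t)\le\rho_1(t)$. By (\ref{dist}) and (\ref{slow}),
\[
\rho_2(t)^2\Delta(s)\le C\e(1+t-s)^2d(s)\qquad(s\le t).
\]
Lemma 5 gives $|G_1-G_2|\le C(\Delta+X/\e^2)$. Using (\ref{slave}) and $D\le M\e^2$, and decreasing $\lambda$ to absorb the polynomial factor, we find
\begin{equation}\label{GG}
\rho_2^2|G_1-G_2|\le C\e\mathcal M(t)+C\e^{-2}D^{-k_0}e^{-\lambda(t-t_0)} .
\end{equation}
Moreover,
\begin{equation}\label{split}
\dot\chi_1-\dot\chi_2=\gamma\e\big[(G_1-1)(\rho_1^2-\rho_2^2)+\rho_2^2(G_1-G_2)\big].
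\end{equation}
Therefore $|\dot\chi_1-\dot\chi_2|\le C\e\mathcal M+Be^{-\lambda(t-t_0)}$, where $B$ depends on $D$ but not on the solutions or on $t_0$.

This is an inequality with short memory and a small coefficient. We use it as in the theory of equations with small delays \cite{Dr}. Fix $\mu=\lambda/2$ and $t_1>t_0$, and put $\Lambda=\max_{[t_0,t_1]}e^{\mu(t-t_0)}d(t)$. Then
\[
|\dot\chi_1-\dot\chi_2|\le(C\e\Lambda+B)e^{-\mu(t-t_0)}\qquad(t_0\le t\le t_1).
\]
Integration backward from $t_1$ gives $\Lambda\le e^{\mu(t_1-t_0)}d(t_1)+(C\e\Lambda+B)/\mu$. For $C\e\le\mu/2$ we conclude that
\begin{equation}\label{back}
d(t)\le2e^{\mu(t_1-t)}d(t_1)+\frac{2B}{\mu}e^{-\mu(t-t_0)}\qquad(t_0\le t\le t_1).
\end{equation}

\emph{Step 2: complete solutions.} For two complete solutions we let $t_0\to-\infty$. Then (\ref{back}) gives $\mathcal M(t)\le Cd(t)$, and the last term of (\ref{GG}) vanishes. If $d(t_1)=0$, then $d=0$ at all earlier times, and $X=0$ by (\ref{slave}). The solutions therefore coincide.

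For existence, start from a point mass at $x\in\mathbb R$ at time $t_1-j$. The phase $\Psi(t_1)$ is continuous in $x$, and increases by $2\pi$ when $x$ does. So it equals the prescribed $\psi$ for some $x=x_j$. The probability measures on $\T$ form a compact set. A diagonal subsequence as $j\to\infty$ therefore converges to a solution on $\mathbb R$. By Lemma 3 it has $Y\le CD\le\delta_0$. This proves (a).

The same compactness and uniqueness show that the complete solution depends continuously on $(\psi,t_1,D)$.

\emph{Step 3: the reduced equation.} By (a), the right-hand side of (\ref{chi}) is a function of $(\chi,t)$ on complete solutions. This defines $r$. Its continuity and periodicity follow from Step 2.

By (\ref{Y}), (\ref{settled}) and $f'(\Psi)=O(|\Psi|+\e^2)$,
\[
\dot Y=-2KY+D+O(D\e/\rho).
\]
Integrating from $-\infty$ and using (\ref{slow}), we get $Y=D/(2K)+O(D\e/\rho)$. Hence
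\[
\Gamma=f''(\Psi)Y+O(D^{3/2})=\frac{\beta D}{2K}+O(D\e/\rho),\qquad G-Q=O(\e/\rho).
\]
Equation (\ref{chi}) and Lemma 6 now give $|r|\le C\e$.

For two complete solutions with $\rho_2\le\rho_1$, Eq.~(\ref{split}) gives
\begin{align*}
r(\chi_1,t)-r(\chi_2,t)={}&\gamma(G_1-Q)(\rho_1^2-\rho_2^2)+\gamma\rho_2^2(G_1-G_2)\\
&+(Q-1)\big[(\gamma\rho_1^2-\cos^2\chi_1)-(\gamma\rho_2^2-\cos^2\chi_2)\big].
\end{align*}
The first term is $O(\e d)$, because $\rho_1^2-\rho_2^2\le C\rho_1d$. The second is $O(\e d)$ by (\ref{GG}) and Step 2. The third is $O(\e\log(1/\e)\,d)$ by Lemma 6. In particular (\ref{reduced}) has unique solutions, and (b) follows.

\emph{Step 4: attraction.} A coherent solution is settled from time $t_0'=t_0+C\ell^2$ on. For large $j$, choose the complete solution whose lifted phase $\chi^j$ agrees with $\chi$ at time $j$. By (\ref{back}),
\[
|\chi-\chi^j|\le(2B/\mu)e^{-\mu(t-t_0')}\quad\text{on }[t_0',j].
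\]
A subsequence of $\chi^j$ converges to a solution of (\ref{reduced}) that satisfies this bound for all $t\ge t_0'$. Since $\Delta\le Cd/\e$, Eq.~(\ref{slave}) gives the same rate for $X$. This proves (c).
\end{proof}

\section{Entrainment plateaus and spectral gaps}
\begin{proof}[Proof of Theorem 2]
The period map of (\ref{reduced}) is an orientation-preserving homeomorphism of $\mathbb R/\pi\mathbb Z$ that depends continuously on $D$. Its rotation number exists and is continuous in $D$. By Theorem 1(c), it gives the frequency $\bar\omega=\omega_0\lim\chi/\tau$ of every coherent solution.

(a) A solution of (\ref{reduced}) lies between the solutions obtained by replacing $r$ with the constants $\eta=\pm C\e$. For constant $\eta$, the substitution $\tan\tilde\chi=(1+\eta)\tan\chi$ gives
\[
\frac{d\tilde\chi}{d\tau}=\sin^2\tilde\chi+(1+\eta)(Q+\eta)\cos^2\tilde\chi ,
\]
and $\tilde\chi-\chi$ is bounded. The coefficient $(1+\eta)(Q+\eta)$ differs from $Q$ by $O(\e)$, and the right-hand side is monotone in this coefficient. A second comparison proves (a).

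(b) The statements about $\bar\omega$ follow from (a) and the properties of $\alpha$. If the rotation number is an integer, every orbit of the period map converges to a fixed point. By Theorem 1, a fixed point corresponds to a periodic solution of (\ref{pde}), and the convergence carries over.

(c) For $r=0$, the period map is the projective action of a hyperbolic matrix. It has two fixed points, with multipliers below and above $1$. Take two solutions of (\ref{reduced}) starting near one of them, and let $\chi_*(\tau)$ be the corresponding periodic solution for $r=0$. The Lipschitz bound on $r$ gives, over one period,
\[
\frac d{d\tau}\log|\chi_1-\chi_2|=(1-Q)\sin2\chi_*+o(1),
\]
where the error tends to zero with $\e$ and with the size of the neighborhood. Thus the period map is a strict contraction near one point and a strict expansion near the other. It is uniformly $O(\e)$-close to the unperturbed map. So it has exactly one fixed point in each neighborhood and none elsewhere.

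The expanding fixed point gives an unstable solution. Let $n^s$ be the other solution, and choose $t_1$ so that $C_De^{-\mu t_1}$ is small. A solution starting close enough to $n^s(0)$ is coherent and stays close to $n^s$ until $t_1$. Its companion $n^\infty$ is then close to $n^s$ at $t_1$. By the contraction, $n^\infty$ remains close to $n^s$ and converges to it. Theorem 1(c) transfers both properties to $n$.
\end{proof}

The comparison in part (a) does not use periodicity. Suppose that $g(0,t)$ is almost periodic, and write $Q=a-V(\e t)$ with $a=\beta^2D/(4K\e^2)$. Johnson and Moser \cite{JM} proved that $\alpha(a)$ exists and is constant on each gap in the spectrum of $-d^2/d\tau^2+V$. They also proved that in a gap, $2\alpha$ is an integer combination of the frequencies of $V$. Hence, if $a$ is farther than $C\e$ from this spectrum, every coherent solution has $\bar\omega=2\e\alpha(a)$ exactly. The order parameter is then entrained to an integer combination of the driving frequencies.

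Finally we return to the finite system (\ref{particles}), with empirical measure $n_N$.

\begin{theorem}
Fix parameters as in Theorem 2(c), and let $n^s$ be the stable periodic solution. For every $\eta>0$ there are $\eta_1,\kappa_1>0$ with the following property for large $N$. If $\|n_N(0)-n^s(0)\|\le\eta_1$, then with probability at least $1-e^{-\kappa_1N}$,
\[
\|n_N(t)-n^s(t)\|\le\eta\qquad\text{for all }0\le t\le e^{\kappa_1N}.
\]
In particular, for $\eta<1/4$ the order parameter makes no phase slip relative to $n^s$ during this time.
\end{theorem}
\begin{proof}
By asymptotic stability and compactness, there are $\eta_1\le\eta$ and a multiple $S$ of the period with the following property. Solutions of (\ref{pde}) starting within $\eta_1$ of $n^s(0)$ stay within $\eta/2$ of $n^s$ on $[0,S]$, and end within $\eta_1/2$.

We use the standard coupling \cite{Sz}. Let $n$ solve (\ref{pde}) with $n(0)=n_N(0)$. Let $\bar\phi_i$ have the same initial point and noise as $\phi_i$, but be driven by the mean field of $n$. These processes are independent, and their empirical measure $\bar n_N$ has mean $n$. Put $Z=\sup_{[0,S]}\|\bar n_N-n\|$. Gronwall's inequality gives $N^{-1}\sum_i|\phi_i-\bar\phi_i|\le C_SZ$, and hence $\sup_{[0,S]}\|n_N-n\|\le C_SZ$.

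Each Fourier coefficient of $\bar n_N(t)$ has variance at most $1/N$, and the paths have a common modulus of continuity in mean. Thus $\E Z\to0$, uniformly in the initial points. Changing one Brownian path changes $Z$ by $O(1/N)$. McDiarmid's inequality \cite{McD} therefore gives $\Prob(C_SZ>\eta_1/2)\le e^{-3\kappa_1N}$ for some $\kappa_1>0$ and large $N$. The Markov property and a union bound over $O(e^{\kappa_1N})$ blocks of length $S$ finish the proof.
\end{proof}

\section{Summary}
We have shown that a coherent population of noisy phase oscillators near threshold approaches a family of solutions governed by one phase equation. The frequency of the order parameter, as a function of the noise strength, approaches the rotation number of Hill's equation. It is exactly locked in the spectral gaps, apart from narrow layers at their edges. This proves the stochastic synchronization of \cite{S} for every positive coupling constant in the near-threshold regime. It also locates the plateau and yields all higher integer plateaus.

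To leading order, the element enters only through the curvature $\beta$, and the force only through its value $g(0,t)$ at the threshold point. This explains why parametric, additive and rotating forces give the same effect.

The results are asymptotic, and we have not computed $\e_0$. They require an initial order parameter close to one in modulus. Off the plateaus we have determined the frequency, but have not proved that the motion is quasi-periodic. The stochastic resonance of the bistable model in \cite{S} is a separate problem and is not treated here.

\end{document}
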